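\documentclass[aip,apl,preprint]{revtex4-1}

\usepackage{amsmath}

\begin{document}

\title{Exact efficiency limit of cavity-coupled erbium dopants for on-chip optical quantum memories based on spectral tailoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nanophotonic cavity raises the optical depth of an erbium ensemble and shortens its lifetime, so that the spins can be pumped more completely. Here we determine exactly how much storage efficiency these two effects can provide in memories based on spectral tailoring. If the ions absorb $C$ times faster than the cavity loses light, and pumping leaves a fraction $r$ of that absorption, no pulse shaping, passive modulation or Stark control gives an efficiency above $[C(1-r)/(2+C(1+r))]^2$. Pulse trains stored in a cavity that is detuned in alternate time slots approach this value. It exceeds the optimum of the impedance-matched atomic frequency comb by a factor of up to $\pi^2/4$, and the inefficiency falls linearly with $1/C+r$ instead of with its $2/3$ power. The results are theoretical.
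\end{abstract}

\maketitle

Long-distance quantum networks\cite{Kimble2008} need memories that return a stored photon with high probability. Erbium-doped crystals are attractive for this purpose because they absorb in the telecom band and can be patterned into chips. Most erbium memories rely on spectral tailoring, in which optical pumping shapes the absorption line into an atomic frequency comb (AFC)\cite{Afzelius2009} or into a narrow peak for controlled reversible inhomogeneous broadening (CRIB).~\cite{Lauritzen2010} Their efficiency suffers from weak absorption and from incomplete pumping.~\cite{Lauritzen2008} Miyazono et al.~\cite{Miyazono2016} addressed both problems with a photonic crystal cavity in erbium-doped yttrium orthosilicate (Er$^{3+}$:YSO). They observed a 40\% absorption dip and a sixfold shorter lifetime, which they estimated would raise the spin initialization from 68\% to 90\%. Storage in such a cavity followed,~\cite{Craiciu2019} and on-chip erbium memories now reach 23\% efficiency.~\cite{Yang2026} Cavity memories with europium\cite{Sun2026} and praseodymium\cite{Liu2026} have reached 90\%. All of these use the AFC with a cavity designed according to the impedance-matching theory,~\cite{Afzelius2010,Moiseev2010} and square teeth are the best comb shape for this protocol.~\cite{Bonarota2010,Zang2024} That optimum, however, applies only to the first echo of a single pulse.
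In this letter, we find the optimum over all pulse shapes, all tailored spectra and all passive controls. It depends on the optical depth and the initialization through a single number, and it lies strictly above the AFC optimum. We prove an upper bound, give a protocol that approaches it, and show that short pulse trains already provide part of the gain. No experiment or simulation is reported.

The device is modeled as a one-sided cavity with intrinsic loss rate $\kappa_i$. Its external coupling $\kappa(t)$ and detuning $\Delta(t)$ may be varied freely. At the single-photon level the ions respond linearly, and the cavity amplitude $E$ and ion amplitudes $\sigma_n$ obey\cite{Afzelius2010}
\begin{equation}
\dot E=-\Big(\frac{\kappa+\kappa_i}{2}+i\Delta\Big)E-i\sum_n g_n\sigma_n+\sqrt{\kappa}\,u,\qquad
\dot\sigma_n=-(\gamma+i\omega_n)\sigma_n-ig_nE .
\end{equation}
Here $u$ is the input, $y=\sqrt\kappa E-u$ is the output, $g_n$ and $\omega_n$ are the coupling and detuning of ion $n$, and $\gamma$ is the homogeneous decay rate. All amplitudes vanish before the input arrives. Eliminating the ions gives
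\begin{equation}
\dot E=-\Big(\frac{\kappa}{2}+i\Delta\Big)E-\int_{-\infty}^t m(t-t')E(t')\,dt'+\sqrt\kappa\,u ,
\label{eom}
\end{equation}
where $m(t)=\kappa_i\delta(t)+\sum_n g_n^2e^{-i\omega_nt-\gamma|t|}$ and the delta function counts one half at the endpoint. The transform $\mu(\omega)=\int m(t)e^{i\omega t}dt$ is the rate at which light of frequency $\omega$ is absorbed inside the cavity. We allow any tailored spectrum with
\begin{equation}
a\le\mu(\omega)\le b,\qquad a=\kappa_i(1+rC),\qquad b=\kappa_i(1+C),
\label{ab}
\end{equation}
where $C\kappa_i$ is the peak absorption rate of the ions and $r<1$ is the fraction that survives pumping. Imposing Eq.~(\ref{ab}) at all frequencies is the usual idealization of an inhomogeneous line much broader than the signal. Our main result is that, for storage times long compared with $1/a$, the supremum of the storage-and-retrieval efficiency is
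\begin{equation}
\eta_{\max}=P^2,\qquad P=\frac{b-a}{b+a}=\frac{C(1-r)}{2+C(1+r)} .
\label{main}
\end{equation}

To set the benchmark, consider a comb of period $2\pi/\tau$, for which $m(t)=\sum_k m_k\delta(t-k\tau)$. Divide time into slots of length $\tau$, and let the field in slot $j$ be $E_jf(t-j\tau)$, where $f$ is a normalized waveform that fits within one slot. The cavity relaxes at a rate of at least $m_0/2$. When the bandwidth of $f$ is much smaller than $m_0$, Eq.~(\ref{eom}) therefore reduces to
\begin{equation}
\Big(\frac{\kappa_j+m_0}{2}+i\Delta_j\Big)E_j+\sum_{i<j}m_{j-i}E_i=\sqrt{\kappa_j}\,u_j,\qquad y_j=\sqrt{\kappa_j}E_j-u_j .
\label{slots}
\end{equation}
Every protocol below uses finitely many slots, so the corrections to Eq.~(\ref{slots}) vanish with the ratio of the bandwidth to $m_0$. The equation does not involve $f$, so all waveforms within a slot are stored equally well.

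For one input pulse and a static cavity, Eq.~(\ref{slots}) gives a first echo of amplitude $4\kappa|m_1|/[(\kappa+m_0)^2+4\Delta^2]\le|m_1|/m_0$, with equality at $\kappa=m_0$ and $\Delta=0$. At fixed $m_0$, $|m_1|$ is largest for square teeth,~\cite{Bonarota2010,Zang2024} that is, $\mu=b$ for $|\omega\tau|<\theta$ modulo $2\pi$ and $\mu=a$ elsewhere. For $\gamma\tau\to0$ such a comb has
\begin{equation}
m_0=\frac{b-a}{\pi}(\theta+\theta_0),\qquad m_k=\frac{b-a}{\pi}\,\frac{\sin k\theta}{k},\qquad \theta_0=\frac{\pi a}{b-a}.
\label{square}
\end{equation}
Maximizing $\sin\theta/(\theta+\theta_0)$ gives the best efficiency of the standard protocol,
\begin{equation}
\eta_{\rm AFC}=\cos^2\theta,\qquad \tan\theta-\theta=\theta_0 .
\label{afc}
\end{equation}
Setting $\psi=\pi/2-\theta$ and using $\theta_0+\pi/2=\pi/2P$, we find
\begin{equation}
\frac{P^2}{\eta_{\rm AFC}}=\frac{\pi^2}{4(\cos\psi+\psi\sin\psi)^2}.
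\end{equation}
The expression in parentheses increases from 1 to $\pi/2$ on $0<\psi<\pi/2$. Hence $P^2>\eta_{\rm AFC}$ at every contrast $b/a$, and the ratio tends to $\pi^2/4$ at low contrast. At high contrast $1-\eta_{\rm AFC}\simeq(3\pi a/b)^{2/3}$, whereas $1-P^2\simeq4a/b\simeq4(1/C+r)$.

We first prove that $P^2$ cannot be exceeded, using Eq.~(\ref{eom}) with no assumption of periodicity or slow variation. The photon number $W=|E|^2$ satisfies
\begin{equation}
\dot W=|u|^2-|y|^2-p,\qquad p(t)=2\,{\rm Re}\,E^*(t)\int_{-\infty}^t m(t-t')E(t')\,dt' .
\label{balance}
\end{equation}
Because $m(-t)=m(t)^*$, the integral of $p$ up to any time equals the quadratic form
\begin{equation}
A[v]=\iint v^*(t)\,m(t-t')\,v(t')\,dt\,dt'=\int\mu(\omega)|\hat v(\omega)|^2\frac{d\omega}{2\pi},
\end{equation}
evaluated on the field $E$ cut off at that time. Let the input, with $U=\int|u|^2dt$, end before $t=0$. Let $E_-$ and $E_+$ be the parts of $E$ in $t<0$ and $0<t<T$. For real $s$, write $A[E_-+sE_+]=A_-+2sX+s^2A_+$. Integrating Eq.~(\ref{balance}) over the two intervals gives
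\begin{equation}
A_-\le U-W(0),\qquad \int_0^T|y|^2dt\le W(0)-2X-A_+ .
\label{two}
\end{equation}
Since $E_-$ and $E_+$ do not overlap in time, $E_-+sE_+$ and $E_--sE_+$ have the same norm. Parseval's theorem and Eq.~(\ref{ab}) then give
\begin{equation}
A[E_--sE_+]\le b\,\|E_--sE_+\|^2=b\,\|E_-+sE_+\|^2\le\frac ba\,A[E_-+sE_+].
\label{flip}
\end{equation}
This rearranges to $-2sX\le P(A_-+s^2A_+)$. Choosing $s=1/P$ gives $-2X-A_+\le P^2A_-$. We insert this in Eq.~(\ref{two}) and let $T\to\infty$, obtaining
\begin{equation}
\eta\le P^2+(1-P^2)\,\frac{W(0)}{U}.
\label{bound}
\end{equation}
The last term accounts for light that is still in the cavity. If a storage interval $T_s$ separates the input from the collected output, $t=0$ may be placed anywhere within it. Since $a\int W\,dt\le A[E]\le U$, some choice has $W(0)/U\le1/(aT_s)$. This proves the upper bound in Eq.~(\ref{main}).

The step in Eq.~(\ref{flip}) is Wielandt's inequality,~\cite{Horn2013} and related bounds are known for the correlation between the past and future of a stationary process.~\cite{Jewell1983} Treating recoverable energy as a quadratic form in the field history is also established for dispersive dielectrics.~\cite{Glasgow2007} To our knowledge, neither Eq.~(\ref{main}) nor the protocols below have been given before.

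The same proof covers Stark control and more general structures. Divide the ions into groups $\alpha$ that share a local field and a Stark shift $\delta_\alpha(t)$, and assign each group a share of the optical loss. Suppose that each resulting spectrum $\mu_\alpha$ lies between bounds whose ratio is at most $b/a$. The Stark shift is removed by multiplying the local field by $\exp(i\int\delta_\alpha dt)$, and we call the result $E_\alpha$. Any passive structure, however many modes it has and however it is modulated, obeys $\dot W\le|u|^2-|y|^2-\sum_\alpha p_\alpha$. Here $W$ is its total photon number, and $p_\alpha$ is formed from $E_\alpha$ and $\mu_\alpha$ as in Eq.~(\ref{balance}). Equation~(\ref{flip}) holds for each group, so Eq.~(\ref{bound}) follows on summing over $\alpha$. The bound thus applies to CRIB, to gradient echoes\cite{Hedges2010} and to Stark-controlled combs.~\cite{Craiciu2021} If the inhomogeneous line is too narrow for the lower limit in Eq.~(\ref{ab}) to hold, the bound remains valid with $r=0$.

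To approach the limit, we take a comb whose teeth fill half of each period, $\theta=\pi/2$. By Eq.~(\ref{square}), $m_0=(a+b)/2$, and $m_k$ vanishes for all other even $k$. The coupling is fixed at $\kappa=m_0$. The cavity is resonant in the $K$ write slots $j=-2n$ and the $K$ read slots $j=2l+1$, with $0\le n,l<K$. In all other slots it is detuned by $\Delta\gg m_0$, so that $E_j\to0$. The input is a train of $K$ pulses with amplitudes $u_{-2n}=(-1)^nx_n$.

Any two write slots are an even distance apart, so no echo appears in them. Equation~(\ref{slots}) gives $E_{-2n}=u_{-2n}/\sqrt{m_0}$ and $y_{-2n}=0$, and nothing is reflected. The read slots are also an even distance apart, so the light emitted in one does not affect another. Each read slot collects one echo from every input pulse,
\begin{equation}
y_{2l+1}=-\sum_{n}\frac{m_{2(l+n)+1}}{m_0}\,u_{-2n}=(-1)^{l+1}\,\frac P\pi\sum_{n=0}^{K-1}\frac{x_n}{l+n+1/2}.
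\label{hilbert}
\end{equation}
The memory therefore applies the Hilbert matrix $H_{ln}=1/(l+n+1/2)$. Taking $x$ to be its leading eigenvector, with eigenvalue $\lambda_K$, gives
\begin{equation}
\eta=(\lambda_K/\pi)^2P^2 .
\label{strobe}
\end{equation}

It remains to show that $\lambda_K\to\pi$, which is the classical sharpness of Hilbert's inequality. Take the trial vector $x_n=(n+1/4)^{-1/2}$ and set $L=\ln(4K+1)$, so that $\sum x_n^2\le L+4$. The function $(vw)^{-1/2}/(v+w)$ decreases in both arguments, so $x^THx$ is at least its integral over $1/4\le v,w\le K+1/4$. In logarithmic variables this gives
\begin{equation}
x^THx\ge\int_{-L}^{L}\frac{L-|z|}{2\cosh(z/2)}\,dz\ge\pi L-\int_{-\infty}^{\infty}|z|e^{-|z|/2}dz=\pi L-8 .
\end{equation}
Hence $\lambda_K\ge(\pi L-8)/(L+4)$, which tends to $\pi$. Together with Eq.~(\ref{bound}), this proves Eq.~(\ref{main}). Homogeneous broadening multiplies $m_k$ by $e^{-\gamma k\tau}$. For positive $x_n$ the terms of Eq.~(\ref{hilbert}) add in phase, so the efficiency retains at least a factor $e^{-8K\gamma\tau}$ of its ideal value.

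The convergence is slow. The $K\times K$ matrix $1/(l+n+2)$, which $H$ dominates entry by entry, has largest eigenvalue $\pi-O(1/\ln^2K)$,~\cite{deBruijn1962} so the guaranteed deficit falls only as $1/\ln^2K$. The first few pulses are nevertheless useful. One pulse gives $0.405P^2$. Two pulses give $\lambda_2=(18+\sqrt{244})/15$ and $0.509P^2$. Three pulses with $x=(8,3,2)$ give at least $0.558P^2$, which at low contrast is 38\% more than the best AFC.

At high contrast, short trains perform better if $\kappa$ is varied as well. Take $\Delta_j=0$, choose real nonzero amplitudes $E_j$ in consecutive slots, and define
\begin{equation}
p_j=m_0E_j^2+2E_j\sum_{i<j}m_{j-i}E_i,\qquad \kappa_j=|p_j|/E_j^2 .
\label{design}
\end{equation}
If $p_j>0$, Eq.~(\ref{slots}) is solved by $u_j=\sqrt{\kappa_j}E_j$, with $y_j=0$ and $u_j^2=p_j$. If $p_j<0$, it is solved by $u_j=0$, with $y_j^2=-p_j$. Any sequence with $p_j>0$ in the first $K$ slots and $p_j<0$ in the next $K$ is thus a memory protocol, and
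\begin{equation}
1-\eta=\sum_{\rm all}p_j\Big/\sum_{\rm write}p_j .
\label{ratio}
\end{equation}

For two pulses, let $c_k=m_k/m_0$ and take $E=(2,-5,5s,-2s)$. The write slots have $p_j/m_0=4$ and $25-20c_1$, both positive. The read slots have $p_j/m_0=25s^2-10s(5c_1-2c_2)$ and $4s^2-4s(5sc_1-5c_2+2c_3)$. Optimizing $s$ gives
\begin{equation}
\eta=s^2,\qquad s=\frac{25c_1-20c_2+4c_3}{29-20c_1},
\label{twopulse}
\end{equation}
provided that $0<s<2c_1-0.8c_2$ and $s(5c_1-1)>5c_2-2c_3$, which make the last two $p_j$ negative. These conditions hold in every case quoted below.

Short trains also improve the scaling with contrast. Let $K\ge2$ and $N=2K-1$, and take $E_j=(-1)^j\binom Nj$ for $0\le j\le N$. We show that
\begin{equation}
1-\eta\le6K\Big(\frac{\theta_0}{\theta}+\theta^{4K-2}\Big)\qquad\text{if}\quad\theta\le\frac1{K^2},\quad\frac{\theta_0}{\theta}\le\frac1{4K}.
\label{scaling}
\end{equation}
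With $\bar m=(b-a)\theta/\pi$ and ${\rm sinc}\,z=\sin z/z$, Eq.~(\ref{design}) becomes
\begin{equation}
\frac{p_j}{\bar m}=\frac{\theta_0}{\theta}E_j^2+w_j,\qquad w_j=E_j^2+2E_j\sum_{i<j}{\rm sinc}[(j-i)\theta]\,E_i .
\end{equation}
In a write slot, $j\le K-1$, we use $\sum_{i<j}E_i=-(j/N)E_j$, together with $|E_i|\le|E_j|$ for $i<j$ and $0\le1-{\rm sinc}\,z\le z^2/6$. These give
\begin{equation}
w_j\ge E_j^2\Big(1-\frac{2j}{N}-\frac{\theta^2K^3}{9}\Big)\ge\frac{E_j^2}{3K},
\label{write}
\end{equation}
so $p_j>0$. In a read slot, the symmetry $E_{N-j}=-E_j$ gives $w_j+w_{N-j}=2E_jR_j$, where $R_j=\sum_{i=0}^N{\rm sinc}[(j-i)\theta]E_i$. This sum is the average of $e^{-ij\phi}(1-e^{i\phi})^N$ over $|\phi|<\theta$, so $|R_j|\le\theta^N\le1/(32K)$. Using $|E_j|\ge1$ and Eq.~(\ref{write}) for slot $N-j$, we obtain $w_j<-E_j^2/(4K)$, and hence $p_j<0$. Finally, $\sum_jw_j$ is the average of $|1-e^{i\phi}|^{2N}$ over the same interval, which is at most $\theta^{2N}$. The write slots contain half of $\sum_jE_j^2$, so Eqs.~(\ref{ratio}) and (\ref{write}) give Eq.~(\ref{scaling}).

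For fixed $K$ and small $\theta_0$, the choice $\theta=\theta_0^{1/(4K-1)}$ gives $1-\eta\le12K\theta_0^{(4K-2)/(4K-1)}$. Two pulses thus raise the exponent from $2/3$ to $6/7$. The choice $K=\lceil\ln(1/\theta_0)\rceil$ and $\theta=K^{-2}$ gives $1-\eta=O[(a/b)\ln^3(b/a)]$. A train of logarithmic length therefore reaches the optimal linear scaling up to logarithmic factors.

Table~\ref{tab} evaluates these formulas for representative parameters. For the nanobeam of Miyazono et al.,~\cite{Miyazono2016} a 40\% transmission dip means that the ion absorption rate is $0.6^{-1/2}-1\approx0.3$ times the loaded linewidth. We use $C=0.3$ as a conservative estimate. Half of the ions start in the addressed Zeeman level, so initializations of 68\% and 90\% correspond to $r=0.64$ and $r=0.2$. The erbium microring of Yang et al.~\cite{Yang2026} has an intrinsic linewidth of 119 MHz, an ion absorption rate of 1778 MHz in the same units, and $r\approx0.05$. With these values no comb shape takes the standard protocol above 37\%, whereas the limit is 64\%, above the no-cloning threshold of 50\%. That experiment also detuned and restored the cavity within one storage period, which is the control required for Eq.~(\ref{strobe}). The last row has an absorption-to-loss ratio similar to that of Sun et al.,~\cite{Sun2026} and there two pulses nearly halve the inefficiency.

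\begin{table}
\caption{Calculated efficiencies in percent for ideal combs. The best AFC is Eq.~(\ref{afc}) and the limit is Eq.~(\ref{main}). The short train is the three-pulse protocol with $x=(8,3,2)$ in the first three rows. It is Eq.~(\ref{twopulse}) with $\theta=\pi/2$ in the fourth row and with $\theta=\pi/3$ in the fifth. \label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Case & $C$ & $r$ & Best AFC & Short train & Limit\\
\hline
Er$^{3+}$:YSO nanobeam & 0.3 & 0.2 & 0.42 & 0.58 & 1.03\\
Lossless cavity, bulk lifetime & $\infty$ & 0.64 & 2.0 & 2.7 & 4.8\\
Lossless cavity, sixfold shorter lifetime & $\infty$ & 0.2 & 22.4 & 24.8 & 44.4\\
Erbium microring & 14.9 & 0.05 & 37.1 & 41.4 & 64.4\\
Low-loss cavity, complete pumping & 1000 & 0 & 95.7 & 97.7 & 99.6\\
\end{tabular}
\end{ruledtabular}
\end{table}

The result also lowers the Purcell enhancement that an efficient memory needs. An efficiency of 90\% requires $b/a\approx272$ with the standard AFC, about 143 with Eq.~(\ref{twopulse}) at $\theta=\pi/3$, and 38 in the limit. To estimate the corresponding lifetime reduction $F$, let a saturating pump equalize the addressed level and the excited level. Balancing optical decay into the shelving level against spin relaxation makes its population $1+\xi$ times that of the addressed level, with $\xi\propto F$. The shelved fraction is then $(1+\xi)/(3+\xi)$, and $r=4/(3+\xi)$. Setting $\xi=3.25F$ reproduces the 68\% of Miyazono et al.~\cite{Miyazono2016} at $F=1$ and gives 91\% at $F=6$, close to their estimate. For negligible cavity loss, the three contrasts correspond to $F\approx330$, 175 and 46. This estimate neglects the variation of the Purcell factor between ions.

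The gain has a cost, since each stored mode enters and leaves as a shaped train and the coherence time must cover all the slots. We claim no improvement for a single short input pulse. Pulse shaping is standard in optimal storage,~\cite{Gorshkov2007} and it has been used in a cavity AFC to compensate dispersion within one pulse.~\cite{Liu2026} Here it acts across several echo periods and raises the dispersion-free optimum itself. Both our protocols and the benchmark neglect the dispersion caused by the finite width of the comb. The bound does not cover memories that use strong refocusing or Raman control pulses, for which the limit is $[C/(1+C)]^2$ with an appropriately defined cooperativity.~\cite{Gorshkov2007,Greggio2025} For $r=0$, Eq.~(\ref{main}) becomes $[C/(2+C)]^2$. Spectral tailoring can therefore match that limit without such pulses, at twice the cooperativity.

In conclusion, we have found the exact efficiency limit that optical depth and spin initialization impose on spectrally tailored memories, and shown that a switched cavity approaches it. The limit exceeds the best standard comb by a factor of up to $\pi^2/4$, and it reduces the absorption contrast needed for 90\% efficiency sevenfold. A natural first test is the two-pulse or three-pulse protocol in an electro-optically tuned erbium resonator. The exact optimum for a train of given length remains open.

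\end{document}
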